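\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharper irrationality measures for the exponential function at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lepp\"al\"a, Matala-aho and T\"orm\"a proved an explicit lower bound for $|e^{s/t}-M/N|$ of the shape $N^{-2-(C_s+o(1))/\log\log N}$. For every $s/t$ with $|s|\ge3$ we improve it by a power of $\log N/\log\log N$ and remove the lower limit on $N$. When $|s|$ is an odd prime power, the new bound is optimal as a bound uniform in $t$. For almost all $t$ we also improve the exponent: $C_s$ can be replaced by an arbitrarily small constant, up to heights $N$ that are doubly exponential in a power of $t$.
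\end{abstract}

\section{Introduction}

This paper gives two improvements of the main theorem of Lepp\"al\"a, Matala-aho and T\"orm\"a \cite{LMT} on the distance between $e^{s/t}$ and a fraction $M/N$. The first holds at every rational point and comes from a closer study of the diagonal Pad\'e approximants used in \cite{LMT}. The second is much larger and holds at almost all rational points. To prove it we regard the approximants as polynomials in $t$, and show that unusually good approximations cannot occur for many $t$ in one arithmetic progression.

Let $s\ne0$ and $t\ge1$ be coprime integers, and let $\beta$ be the number of odd primes dividing $s$. For $y\ge0$ let $z(y)\ge1$ be the solution of $z\log z=y$. With $p$ running over primes, put
\[
\alpha=\prod_{p\mid s}p^{1/(p-1)},\qquad \omega=\frac{|s|}{\alpha},\qquad
\sigma=\frac{4t\alpha}{es^2},\qquad
\chi=\begin{cases}0,&4\mid s,\\1,&\text{otherwise},\end{cases}
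\]
\[
c=\max\left\{1,\ 2|e^{s/t}-1|(3/\sigma)^{\beta/2}\right\},\qquad
\nu=\nu(N)=\frac{z(\sigma\log(cN))}{\sigma}+\frac\beta2,
\]
\[
Z(N)=16(2\nu+3)^\beta\left(\omega+\frac{t}{|s|}(2\nu+3)^\chi\right),\qquad
\lambda=\lambda(N)=\log(t\log N).
\]
For fixed $s/t$ we have $\nu\sim\log N/\log\log N$.

\begin{theorem}\label{ALL}
For all $M\in\Z$ and $N\in\Z_{\ge1}$,
\begin{equation}\label{main}
1<\left|e^{s/t}-\frac MN\right|Z(N)\,\omega^{2\nu}N^2 .
\end{equation}
\end{theorem}

The simplest case with $\omega>1$ is the number $e^3$.

\begin{corollary}\label{E3}
Let $\sigma=4\sqrt3/(9e)$ and $u=z(\sigma\log(125N))/\sigma$. For all $M\in\Z$ and $N\in\Z_{\ge1}$,
\[
1<\left|e^3-\frac MN\right|37(u+4)^2\,3^uN^2 .
\]
\end{corollary}

One would like to remove the factor $\omega^{2\nu}$. If the dependence on $t$ in \eqref{main} is kept, this is impossible.

\begin{theorem}\label{SHARP}
Let $s$ be odd and $|s|\ge3$. There are a constant $C=C(s)$ and triples $(t,M,N)$, with $\gcd(s,t)=1$ and $\nu$ arbitrarily large, for which the right side of \eqref{main} is at most $C\nu^{3\beta}$. If $|s|$ is a prime power, then $C\nu^{3\beta}$ can be replaced by $C$.
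\end{theorem}

In these examples $t$ is very large compared with $\nu$. For larger $N$ and almost all $t$, the loss is far smaller than $\omega^{2\nu}$. This is our main result. Here and in Corollary \ref{AE}, $s$ and $t$ need not be coprime.

\begin{theorem}\label{MOST}
Let $|s|\ge3$, $0<\theta\le1$ and $Y\ge X\ge3$. With at most
\[
10^5\,\theta^{-1}X^{1-\theta^2/3600}(\log Y)^3
\]
exceptions, every integer $t\in[1,X]$ has the following property. The inequality
\begin{equation}\label{most}
1<\left|e^{s/t}-\frac MN\right|N^{2+\theta\log|s|/\log(t\log N)}
\end{equation}
holds for all $M\in\Z\setminus\{0\}$ and all integers $N$ with
\[
\max\left\{s^4/t,\ 360\,\theta^{-1}\bigl(\log(X\log N)\bigr)^2\right\}\le\log N\le Y .
\]
\end{theorem}

For instance, fix $\theta$ and take $Y=\exp(X^\delta)$ with $\delta=\theta^2/14400$. Then there are $O_\theta(X^{1-\delta})$ exceptions, and the range of $N$ extends to $\exp\exp(X^\delta)$. Letting $\theta$ vary with $t$ and $N$ gives a statement with no upper limit on $N$.

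\begin{corollary}\label{AE}
Let $|s|\ge3$. There is a set $\mathcal E$ of positive integers, with $O_s(X(\log X)^{-3/2})$ elements up to $X$, such that
\[
1<\left|e^{s/t}-\frac MN\right|N^{2+\varepsilon},\qquad
\varepsilon=\frac{190\log|s|}{\lambda}\sqrt{\frac{\log\lambda}{\log t}},
\]
for all positive integers $t\notin\mathcal E$, all $M\in\Z\setminus\{0\}$ and all integers $N$ with $\log N\ge(\log t)^3$.
\end{corollary}

\section{Comparison to existing results}

For $|s|\le2$ the optimal bounds are due to Davis \cite{Davis}, so let $|s|\ge3$. Bundschuh \cite{Bund} obtained the exponent $2+(C_s+o(1))/\log\log N$ with $C_s=4\log|s|$. Shiokawa and Zheng obtained $C_s=2\log|s|$; see \cite[Section 2]{LMT}. The best bound known to us is \cite[Theorem 1.1]{LMT}, where $C_s=2\log\omega$. With $\zeta=z(\sigma\log N)/\sigma+\beta$, it states that
\begin{equation}\label{old}
1<\left|e^{s/t}-\frac MN\right|Z_0(N)\,\omega^{2(\zeta-\beta)}N^2
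\qquad(N\ge N_1(s,t)).
\end{equation}
Here $Z_0(N)\sim32\gamma^2t(\omega\zeta)^{2\beta+1}$ is explicit, and $\gamma$ is the product of the odd primes dividing $s$. The more recent measure of Fischler and Rivoal \cite[Proposition 1]{FR} covers all algebraic points, but has a larger $C_s$ at rational ones.

For fixed $s/t$ we have $\nu=\zeta-\beta/2+o(1)$. Hence Theorem \ref{ALL} replaces $\zeta^{2\beta+1}$ in \eqref{old} by $\zeta^{\beta+\chi}$, which is a smaller power whenever $|s|\ge3$. For $e^3$, a factor of about $1496\zeta^3$ becomes about $37\zeta^2$, and the condition $\log N\ge982.4\ldots$ disappears.

For $|s|\ge3$ we have $\sigma\le t$ and $\log\omega>0.3\log|s|$. So the exponential factor in \eqref{old} is at least $N^{0.6\log|s|/\lambda}$, and \eqref{old} never gives \eqref{most} with $\theta<0.6$. Theorem \ref{MOST} allows every $\theta>0$. In Corollary \ref{AE} the order of the error term drops: for fixed $s$ and $t\to\infty$ we have $\varepsilon=o(1/\lambda)$ as long as $\log\log N\le t^{o(1)}$. In a range $t\le\log N\le t^A$ we get
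\[
\varepsilon=O_{s,A}\left(\frac{(\log\log\log N)^{1/2}}{(\log\log N)^{3/2}}\right),
\]
where all the bounds above have order $1/\log\log N$.

Roy \cite{Roy} traced the difference between $|s|\le2$ and $|s|\ge3$ to the $p$-adic convergence of the exponential series, and described the Pad\'e approximants by lattices defined by congruences. We use this lattice point of view. The other tools behind Theorem \ref{MOST} are an auxiliary function and a Wronskian argument in the manner of Siegel and Shidlovskii \cite{Shid}, and a splitting into residue classes as in Heath-Brown's $p$-adic determinant method \cite{HB}.

The bound one expects for each fixed $s/t$ is $N^{-2}(\log N)^{-O(1)}$, and Roy's computations for $e^3$ support it. We do not prove this. Nor do we lower $C_s$ for a fixed $s/t$ as $N\to\infty$. To see the difficulty, apply a bound with smaller $C_s$ to the fractions $p_n/q_n$ of the next section, in lowest terms. It would give $\limsup\gcd(p_n,q_n)^{1/n}<s^2/\alpha$, and we cannot prove this even for $s/t=3$.

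\section{Some facts about the Pad\'e approximants}

Write $r=s/t$ and
\begin{equation}\label{pn}
p_n=\sum_{m=0}^n\frac{(n+m)!}{m!\,(n-m)!}\,t^ms^{n-m}
=\sum_{m=0}^n\binom{n+m}{2m}\frac{(2m)!}{m!}\,t^ms^{n-m}.
\end{equation}
Let $q_n$ be the same sum with $-s$ in place of $s$. These are the numbers $C^\pm_{n-1}$ of \cite{LMT}, and they are rescaled Bessel polynomials \cite{KF}. Since $(2m)!/m!=2^m\cdot1\cdot3\cdots(2m-1)$, they are polynomials in $2t$ with integer coefficients. Both satisfy
\begin{equation}\label{rec}
C_{n+1}=(4n+2)t\,C_n+s^2C_{n-1}\qquad(n\ge1),
\end{equation}
so by induction
\begin{equation}\label{det}
p_{n+1}q_n-p_nq_{n+1}=\pm W_n,\qquad W_n=2|s|^{2n+1}.
\end{equation}

Hermite's classical formula for the remainder is
\begin{equation}\label{herm}
\rho_n:=q_ne^r-p_n=\frac{(-1)^ns^{2n+1}}{n!\,t^{n+1}}\int_0^1u^n(1-u)^ne^{ru}\,du .
\end{equation}
One integration by parts gives $|\rho_{n+1}|\le|s||\rho_n|$. The $\rho_n$ alternate in sign and satisfy \eqref{rec}, so $s^2|\rho_{n-1}|=(4n+2)t|\rho_n|+|\rho_{n+1}|$. Hence
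\begin{equation}\label{rho}
\frac{s^2}{(4n+2)t+|s|}\le\frac{|\rho_n|}{|\rho_{n-1}|}\le|s|,\qquad
|\rho_n|\le|e^r-1|\frac{n!}{(2n+1)!}\left(\frac{s^2}t\right)^n .
\end{equation}
Put $b_n=q_n$ if $s<0$, and $b_n=e^{-r}p_n=q_n-e^{-r}\rho_n$ if $s>0$. The $b_n$ are positive and increasing, and they satisfy \eqref{rec}. By \eqref{det} we have $b_n\rho_{n-1}-b_{n-1}\rho_n=\pm W_{n-1}$, so
\begin{equation}\label{brho}
b_n|\rho_{n-1}|<2|s|^{2n-1}.
\end{equation}

For integers $M,N$, not both zero, put
\[
\Lambda=Ne^r-M,\qquad x_n=Np_n-Mq_n=q_n\Lambda-N\rho_n .
\]
The integers $x_n$ satisfy \eqref{rec}, and by \eqref{det} no two consecutive ones vanish. If $N\ge1$ and $|\Lambda|\le1$, then
\begin{equation}\label{tri}
|x_n|\le b_n|\Lambda|+2N|\rho_n| .
\end{equation}

Finally, treat $t$ as a variable and let $\partial=2t^2\,d/dt$. Comparing coefficients in \eqref{pn} gives $(\partial+s)p_n=p_{n+1}-2(n+1)tp_n$. Together with \eqref{rec} this gives $(\partial+s)p_{n+1}=s^2p_n+2(n+1)tp_{n+1}$. The same formulas hold for $q_n$ with $\partial-s$. For fixed $n$ put
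\[
U=\begin{pmatrix}p_n&q_n\\p_{n+1}&q_{n+1}\end{pmatrix},\qquad
A=\begin{pmatrix}-2(n+1)t&1\\s^2&2(n+1)t\end{pmatrix}.
\]
For a row vector $\f\in\Q[t]^2$ define $\nabla\f=\partial\f+\f A$. If $\f U=(P,Q)$, then
\begin{equation}\label{nabla}
(\nabla^k\f)U=\bigl((\partial+s)^kP,\ (\partial-s)^kQ\bigr)\qquad(k\ge0).
\end{equation}

\section{Proofs}

We write $v_p$ for the $p$-adic valuation. The first lemma refines the common factor found in \cite{LMT}: it loses $n^{\beta/2}$ instead of $n^\beta$.

\begin{lemma}\label{GCD}
Let $G_n$ be the greatest common divisor of the numbers $s^{n-m}(2m)!/m!$, $0\le m\le n$. Then $G_n$ divides $p_n$ and $q_n$, and
\[
G_n\ge g_n:=\alpha^n(2n+1)^{-\beta/2}.
\]
If $s$ is even, then $v_2(G_n)=n$.
\end{lemma}

\begin{proof}
The divisibility follows from \eqref{pn}, and the last claim from $v_2((2m)!/m!)=m$. Let $p\mid s$ be odd. If $2m$ has digits $a_i$ in base $p$, then
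\[
2m+1\ge\prod_i(a_i+1)\ge\prod_ip^{a_i/(p-1)} .
\]
Since $m!^2$ divides $(2m)!$, Legendre's formula gives
\[
v_p\left(\frac{(2m)!}{m!}\right)\ge\frac{v_p((2m)!)}2=\frac{2m-\sum_ia_i}{2(p-1)}
\ge\frac m{p-1}-\frac{\log(2n+1)}{2\log p}.
\]
Adding $v_p(s^{n-m})\ge(n-m)/(p-1)$ shows that $p^{v_p(G_n)}\ge p^{n/(p-1)}(2n+1)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALL}]
We must show that $N|\Lambda|Z(N)\omega^{2\nu}>1$. Since $\omega\ge1$ and $Z(N)\ge16\max\{1,1/|r|\}$, we may assume $|\Lambda|\le1$. By \eqref{rho} there is a least $n\ge0$ with $4N|\rho_n|\le g_n$.

If $n=0$, then $N|e^r-1|\le1/4$. So $|\Lambda|\ge3/4$ when $M\ne N$, and $|\Lambda|\ge|e^r-1|\ge3|r|/4$ when $M=N$. The claim follows in both cases.

Now let $n\ge1$ and $m=n-1$. By the minimality of $n$,
\begin{equation}\label{Nlow}
N>\frac{g_m}{4|\rho_m|}.
\end{equation}
We first show that $m<\nu$. Suppose that $m\ge\nu$, so in particular $m\ge1$. We have $\log((2m)!/m!)\ge\int_m^{2m}\log x\,dx=m\log(4m/e)$. Hence \eqref{Nlow} and \eqref{rho} give
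\[
(\sigma m)^m(2m+1)^{1-\beta/2}<4|e^r-1|N .
\]
The number $\nu_0=\nu-\beta/2$ satisfies $\sigma\nu_0\ge1$ and $(\sigma\nu_0)^{\nu_0}=cN$, so $(\sigma m)^m\ge cN(\sigma m)^{\beta/2}$. The left side above is therefore at least $3cN(\sigma/3)^{\beta/2}\ge6|e^r-1|N$, a contradiction.

As $m<\nu$ and $2n+1<2\nu+3$, it is enough to prove
\begin{equation}\label{goal}
\frac1{N|\Lambda|}<16(2n+1)^\beta\left(\omega+\frac t{|s|}(2n+1)^\chi\right)\omega^{2m}.
\end{equation}
If $x_n\ne0$, then $|x_n|\ge g_n$, and \eqref{tri} gives $|\Lambda|\ge g_n/(2b_n)$. By \eqref{Nlow} and \eqref{brho},
\[
N|\Lambda|>\frac{g_ng_m}{16|s|^{2m+1}}\ge\frac1{16(2n+1)^\beta\omega^{2m+1}},
\]
which implies \eqref{goal}.

If $x_n=0$, then $x_m\ne0$. By \eqref{det},
\[
\rho_nx_m=\rho_nx_m-\rho_mx_n=\pm W_m\Lambda,\qquad
q_nx_m=q_nx_m-q_mx_n=\pm W_mN .
\]
The first identity, \eqref{Nlow} and \eqref{rho} give
\[
N|\Lambda|>\frac{g_m|x_m|}{s^{2m}\bigl(16(2n+1)t/|s|+8\bigr)}.
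\]
Since $|x_m|\ge g_m$, this proves \eqref{goal} when $\chi=1$. If $4\mid s$, then $t$ is odd and \eqref{pn} gives $v_2(q_n)=n$. The second identity now gives $v_2(x_m)\ge3n-1=v_2(G_m)+2n$. Hence $|x_m|\ge4^nG_m\ge(2n+1)g_m$, and \eqref{goal} holds with $\chi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E3}]
Here $\omega=\sqrt3$, $\beta=\chi=1$ and $c=124.2\ldots$, so $\nu\le u+1/2$. Therefore
\[
Z(N)\omega^{2\nu}\le\tfrac{64\sqrt3}{3}(u+2)\bigl(u+2+\tfrac{3\sqrt3}2\bigr)3^u<37(u+4)^23^u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
We choose $n$ so that the polynomial $q_n(t)$ has a root in $\Z_p^\times$ for every $p\mid s$, and then take $t$ close to these roots.

We need one elementary fact. Take $h\ge1$ consecutive odd numbers, and let $V$ be the largest of their valuations at an odd prime $p$. Then their product has valuation at most $V+v_p((h-1)!)$. Indeed, if the maximum is attained in position $i_0$, then the term in position $i\ne i_0$ has valuation at most $v_p(i-i_0)$.

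Let $\kappa$ be a large integer, and let $n$ be the least positive integer such that
\[
2n-1\equiv-2(p-1)p^{2a}\pmod{p^\kappa},\qquad a=v_p(s),
\]
for all $p\mid s$. Then $n\le|s|^\kappa$, and $n\to\infty$ with $\kappa$. For $j\in\{n,n+1\}$, formula \eqref{pn} gives
\[
q_j=\frac{(2j)!}{j!}\sum_{k=0}^jc_{j,k}t^{j-k},\qquad
c_{j,k}=\frac{(-s)^k}{2^{k-h}k!}\prod_{i=0}^{h-1}\frac{j-k+1+i}{2j-1-2i},\qquad h=\lfloor k/2\rfloor .
\]
Fix $p\mid s$. The denominators in the product have the form $2n-1-2i$ with $-1\le i<h$. Such a number is congruent to $-2((p-1)p^{2a}+i)$ modulo $p^\kappa$. Its valuation is at most $2a$ if $i<p^{2a}$, at most $1+\log_pi$ if $p^{2a}\le i<p^{\kappa-1}$, and always at most $1+\kappa\log_p|s|$. For large $\kappa$ it is thus at most $\max\{2a,k/4\}$. The product of the numerators is divisible by $h!$. So for $k\ge4$,
\[
v_p(c_{j,k})\ge ka-\frac{k-1}2-\max\{2a,k/4\}>0 .
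\]
The remaining coefficients are $c_{j,0}=1$ and
\[
c_{j,1}=-\frac s2,\qquad c_{j,2}=\frac{s^2(j-1)}{4(2j-1)},\qquad c_{j,3}=-\frac{s^3(j-2)}{24(2j-1)}.
\]
Note that $v_p(2n+1)=0$, that $v_p(2n-1)=2a$, and that $3\mid n-2$ if $p=3$. So all three have positive valuation, with the single exception $c_{n,2}\equiv-(s/(4p^a))^2\pmod p$. Hence
\[
\frac{n!}{(2n)!}q_n\equiv t^{n-2}\left(t^2-\Bigl(\frac s{4p^a}\Bigr)^2\right),\qquad
\frac{(n+1)!}{(2n+2)!}q_{n+1}\equiv t^{n+1}\pmod p .
\]

By Hensel's lemma and the Chinese remainder theorem, there is a reduced residue class of $t$ modulo $|s|^{2n+1}$ on which $s^{2n+1}\mid q_n$. Let $F$ be the largest divisor of $1\cdot3\cdots(2n+1)$ composed of primes dividing $s$. On this class $v_p(q_{n+1})=v_p(F)$ for every $p\mid s$. By \eqref{det}, the integer $d=|s|^{2n+1}/F$ then divides both $p_n$ and $q_n$.

Put $M=p_n/d$ and $N=q_n/d$, and let $t\to\infty$ in the class. Then $q_n\sim t^n(2n)!/n!$, so $\nu\to n+\beta/2$. By \eqref{herm},
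\[
N|\Lambda|=\frac{q_n|\rho_n|}{d^2}\sim\frac{F^2}{(2n+1)\,t\,|s|^{2n+1}} .
\]
For large $t$ the right side of \eqref{main} is therefore $O_s(n^\beta F^2\alpha^{-2n})$. The elementary fact above gives $F\le\alpha^n(2n+1)^\beta$, which proves the first claim.

If $|s|=p^a$, then $2n-1=p^\kappa-2(p-1)p^{2a}$. The map $x\mapsto p^\kappa-x$ exchanges the odd and even numbers in $[1,p^\kappa-1]$ and preserves valuations. Thus
\[
v_p(F)\le\frac{v_p((p^\kappa-1)!)}2=\frac{p^\kappa-1}{2(p-1)}-\frac\kappa2\le\frac n{p-1}+p^{2a}-\frac\kappa2 .
\]
This gives $F^2=O_s(\alpha^{2n}/n)$, which proves the second claim.
\end{proof}

From now on $|s|\ge3$. For positive integers $n$ and $t$ define
\[
\mu_n(t)=\min_{M,N\in\Z\setminus\{0\}}\max\{|x_n|,|x_{n+1}|\}\ \ge1 .
\]
The vectors $(x_n,x_{n+1})$ lie in a lattice of determinant $W=W_n$. We shall show that $\mu_n(t)$ is rarely much smaller than $W^{1/2}$. The next two lemmas supply an auxiliary function and a zero estimate.

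\begin{lemma}\label{BOX}
Let $t_0,\ell,L\ge1$ and $D\ge0$ be integers. Substitute $t=t_0+\ell w$ in $U$, and suppose that modulo $W$ the entries of $U$ have degree at most $D$ in $w$. Then there is a non-zero $\f\in\Z[w]^2$ of degree less than $L$, with coefficients of absolute value at most $W^{1/2+D/(2L)}$, such that $\f U\in W\Z[w]^2$.
\end{lemma}

\begin{proof}
Let $\Gamma=(\Z[w]/(w^{L+D}))^2$, a free abelian group of rank $2(L+D)$. Right multiplication by $U$ on $\Gamma$ is block triangular, with $L+D$ diagonal blocks $U(t_0)$. So $\Gamma U$ has index $W^{L+D}$ in $\Gamma$. It contains $W\Gamma$, because $\det U=\pm W$. Hence $\Gamma U/W\Gamma$ has $W^{L+D}$ elements.

If $\deg\f<L$, then $\f U$ has degree less than $L+D$ modulo $W$. It is therefore determined modulo $W$ by its image in $\Gamma U/W\Gamma$. There are more than $W^{L+D}$ vectors $\f$ whose $2L$ coefficients are integers in $[0,W^{(L+D)/(2L)}]$. Two of them have the same image, and we take their difference.
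\end{proof}

\begin{lemma}\label{ZERO}
Let $K,T,L$ be positive integers with $KT\ge2L$, and let $t_1,\dots,t_K$ be distinct positive integers. Let $\x_i=U(t_i)(N_i,-M_i)^{\mathsf T}$, where $M_iN_i\ne0$. If $\f\in\Q[t]^2$ has degree less than $L$ and
\[
(\nabla^k\f)(t_i)\,\x_i=0\qquad(1\le i\le K,\ 0\le k\le T),
\]
then $\f=0$.
\end{lemma}

\begin{proof}
The operator $\nabla$ raises degrees by at most one, so $\Delta=\det(\f,\nabla\f)$ has degree less than $2L$. Since $A$ has trace zero,
\[
\partial\det(\g_1,\g_2)=\det(\nabla\g_1,\g_2)+\det(\g_1,\nabla\g_2).
\]
So for $k<T$, the polynomial $\partial^k\Delta$ is a linear combination of determinants $\det(\nabla^j\f,\nabla^{j'}\f)$ with $j,j'\le T$. These vanish at $t_i$, where both rows annihilate $\x_i\ne0$. As $t_i\ne0$, it follows that $\Delta$ vanishes to order at least $T$ at each $t_i$. Hence $\Delta=0$.

Write $\f U=(P,Q)$. By \eqref{nabla}, the equation $\Delta=0$ means $t^2(PQ'-P'Q)=sPQ$. The logarithmic derivative of a non-zero rational function has only simple poles, so it cannot equal $s/t^2$. Therefore $PQ=0$.

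Suppose that $Q=0$. Then $\f=\pm W^{-1}P\cdot(q_{n+1},-q_n)$, so $\deg P<L$. By \eqref{nabla} the hypothesis reads $N_i((\partial+s)^kP)(t_i)=0$ for $k\le T$. Thus $P$ has at least $K(T+1)>L$ zeros with multiplicity, so $P=0$ and $\f=0$. The case $P=0$ is the same, using $M_i\ne0$.
\end{proof}

In the next three lemmas $X\ge3$, $0<\eta\le1/7$ and $B_n=|s|nX$.

\begin{lemma}\label{ONE}
For each $n\ge1$, at most $34X^{1-\eta^2}\log B_n$ integers $t\in[1,X]$ satisfy
\begin{equation}\label{bad}
\mu_n(t)<W_n^{1/2-3\eta}B_n^{-6}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\eta^2\log X\ge1$, since otherwise the bound exceeds $X$. Put $B=B_n\ge9$, $W=W_n$, $h=\log W$ and
\[
J=X^{\eta^2},\qquad L=\left\lceil\frac h{\eta\log X}\right\rceil,\qquad
T=\left\lceil\frac{\eta h}{8\log B}\right\rceil,\qquad K=\left\lceil\frac{2L}T\right\rceil .
\]
Then $T\le L\le h+1\le2n|s|+1\le B$, and
\[
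K-1<\frac{2L}T\le2+\frac{16\log B}{\eta^2\log X}\le17\log B .
\]
Let $a\ge0$ be the largest integer with $\ell:=|s|^a\le X/J$. The integers in $[1,X]$ are covered by at most $X/J+\ell\le2X/J$ progressions
\[
\{t_0+\ell w:\ w\in\Z,\ 0\le w\le J\},\qquad1\le t_0\le X .
\]
It suffices to show that no such progression contains $K$ solutions of \eqref{bad}. Suppose that $t_i=t_0+\ell w_i$, $1\le i\le K$, are distinct solutions. Let $\x_i=U(t_i)(N_i,-M_i)^{\mathsf T}$ attain the minimum $\mu_n(t_i)$.

The entries of $U$ are integer polynomials in $2t$, so after the substitution $t=t_0+\ell w$ the coefficient of $w^k$ is divisible by $(2\ell)^k$. Hence Lemma \ref{BOX} applies with $D=\lfloor2n/a\rfloor$ if $a\ge1$, and with $D=n+1$ if $a=0$. Since $(a+1)\log|s|>\log(X/J)\ge\frac23\log X$, in both cases
\[
D\le\frac{4n}{a+1}\le\frac{3h}{\log X}\le3\eta L .
\]
Let $\f$ be the vector given by that lemma.

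Define $\|\sum_ka_kw^k\|=\sum_k|a_k|J^k$, and let the norm of a row vector be the sum of the norms of its entries. This norm is submultiplicative, it bounds the values on $[0,J]$, and $\|t\|\le2X$. As $J^{L-1}\le W^\eta$,
\[
\|\f\|\le2LJ^{L-1}W^{1/2+3\eta/2}\le B^2W^{1/2+5\eta/2}.
\]
The operator $\ell\nabla$ sends $\g$ to $2t^2\,d\g/dw+\ell\g A$. If $\deg\g\le L+T\le2B$, then
\[
\|\ell\nabla\g\|\le\bigl(16X^2B+X(8nX+s^2)\bigr)\|\g\|\le B^4\|\g\| .
\]
Since $B^{4T}\le B^4W^{\eta/2}$, we obtain $\|(\ell\nabla)^k\f\|\le B^6W^{1/2+3\eta}$ for $k\le T$. By \eqref{bad}, the numbers
\[
\bigl((\ell\nabla)^k\f\bigr)\big|_{w=w_i}\ \x_i\qquad(1\le i\le K,\ 0\le k\le T)
\]
have absolute value less than $W$.

On the other hand, the operators $\ell(\partial\pm s)=2t^2\,d/dw\pm\ell s$ preserve $W\Z[w]$. So \eqref{nabla} gives $((\ell\nabla)^k\f)U\in W\Z[w]^2$, and the same numbers are integers divisible by $W$. Hence they all vanish. Lemma \ref{ZERO} now gives $\f=0$, a contradiction.
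\end{proof}

Summing this count over all $n\le Y$ would cost a factor $Y$. Because $\mu_n(t)$ changes slowly with $n$, a sparse set of indices is enough.

\begin{lemma}\label{MANY}
Let $Y\ge\max\{X,|s|\}$. All but at most $1088\,\eta^{-1}X^{1-\eta^2}(\log Y)^3$ integers $t\in[1,X]$ satisfy
\begin{equation}\label{good}
\mu_n(t)\ge|s|^{(1-7\eta)n}(2B_n)^{-6}
\end{equation}
for every $n$ with $1\le n\le Y$.
\end{lemma}

\begin{proof}
Put $n_1=1$ and $n_{k+1}=n_k+1+\lfloor\eta n_k/(2\log B_{n_k})\rfloor$, and stop at the first term that is at least $Y$. For $n_k<Y$ we have $\log B_{n_k}\le3\log Y$, so
\[
\exp\left(\frac\eta{7\log Y}\right)\le1+\frac\eta{6\log Y}\le\frac{n_{k+1}}{n_k}\le2 .
\]
Hence there are at most $2+7\eta^{-1}(\log Y)^2\le8\eta^{-1}(\log Y)^2$ terms, and each has $\log B_{n_k}\le4\log Y$. Discard every $t$ that satisfies \eqref{bad} for some $n_k$. By Lemma \ref{ONE}, no more than the stated number are discarded.

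Let $t$ be one of the others. Then \eqref{good} holds for $n=1$. Let $n_k<n\le n_{k+1}$. For $n\le j<n_{k+1}$, the recurrence \eqref{rec} gives
\[
\mu_{j+1}(t)\le\bigl((4j+6)t+s^2\bigr)\mu_j(t)\le(10n_kX+s^2)\mu_j(t)\le B_{n_k}^2\mu_j(t).
\]
Therefore $\mu_{n_{k+1}}(t)\le e^{\eta n_k}\mu_n(t)\le|s|^{\eta n}\mu_n(t)$. Since \eqref{bad} fails at $n_{k+1}$ and $n\le n_{k+1}\le2n$, we also have $\mu_{n_{k+1}}(t)\ge|s|^{(1-6\eta)n}(2B_n)^{-6}$. These two bounds give \eqref{good}.
\end{proof}

\begin{lemma}\label{TRANSFER}
Let $1\le t\le X$, $M\ne0$, $N\ge2$ and $R=X\log N$. Suppose that $\log N\ge\max\{s^4/t,\ 6\eta^{-1}(\log R)^2\}$, and that \eqref{good} holds for $1\le n\le\log N$. Then
\[
N|\Lambda|>N^{-60\eta\log|s|/\lambda}.
\]
\end{lemma}

\begin{proof}
We may assume $|\Lambda|\le1$. The hypotheses give
\[
81\le s^4\le e^\lambda\le R\le N^{1/180},\qquad|r|\le\tfrac1{27}\log N .
\]
In particular $k:=\lceil4\lambda^{-1}\log N\rceil\le\log N$, and $2B_k\le2|s|R\le R^{3/2}$. Put $y_n=|s|^{(1-7\eta)n}R^{-9}$. Then $\mu_n(t)\ge y_n$ for $1\le n\le k$.

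We have $kt/s^2\ge4e^{\lambda/2}/\lambda\ge e^{2\lambda/5}$. So \eqref{rho} gives
\[
\frac{4N|s||\rho_k|}{y_k}\le R^{10}Ne^{|r|}\left(\frac{s^2}{kt}\right)^k\le N^{1/18+1+1/27-8/5}<1 .
\]
Also $|\rho_0|\ge1/(2t)>y_0$. Hence the least $n\ge0$ with $4N|s||\rho_n|\le y_n$ satisfies $1\le n\le k$.

By \eqref{rho}, both $2N|\rho_n|$ and $2N|\rho_{n+1}|$ are at most $y_n/2$. Since $\max\{|x_n|,|x_{n+1}|\}\ge y_n$, inequality \eqref{tri} gives $|\Lambda|\ge y_n/(2b_{n+1})$. Here $b_{n+1}\le((4n+2)t+s^2)b_n\le7Rb_n$. The minimality of $n$ and \eqref{brho} now give
\[
N|\Lambda|>\frac{y_ny_{n-1}}{56|s|R\,b_n|\rho_{n-1}|}
>\frac{|s|^{-7\eta(2n-1)}}{112|s|R^{19}}
\ge R^{-22}N^{-56\eta\log|s|/\lambda},
\]
where the last step uses $2n-1\le8\lambda^{-1}\log N+1$. Finally,
\[
22\log R\le\frac{22(\log R)^2}\lambda\le\frac{4\eta\log|s|\,\log N}{\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MOST}]
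If the range of $N$ is non-empty for some $t\le X$, then $s^4\le XY\le Y^2$. So we may assume $Y\ge|s|$. Now apply Lemmas \ref{MANY} and \ref{TRANSFER} with $\eta=\theta/60$, noting that $1088\cdot60<10^5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AE}]
We place in $\mathcal E$ all $t$ below a large constant depending on $s$. Let $X$ be a large power of $2$ and consider $X/2<t\le X$. For integers $j\ge\log\log X$ put
\[
Y_j=\exp(e^j),\qquad\eta_j=\min\left\{\tfrac17,\sqrt{5j/\log X}\right\}.
\]
Place $t$ in $\mathcal E$ if, for some $j$, inequality \eqref{good} with $\eta=\eta_j$ fails for some $n\le Y_j$. This cannot happen when $\eta_j=1/7$, because $\mu_n(t)\ge1$. By Lemma \ref{MANY}, the number of such $t$ is at most
\[
\sum_{j\ge\log\log X}1088\sqrt{\log X}\,Xe^{-5j}e^{3j}=O\bigl(X(\log X)^{-3/2}\bigr).
\]
Summing over the powers of $2$ gives the bound for $\mathcal E$.

Now let $t\notin\mathcal E$ and $\log N\ge(\log t)^3$, and take $j=\lceil\log\log(X\log N)\rceil$. Then $\log N\le Y_j$. As $t$ is large, we have $j\le2\log\lambda$ and $\eta_j^{-1}\le\sqrt{\log X}$, and also
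\[
\log N\ge\max\left\{s^4/t,\ 6\sqrt{\log X}\,\bigl(\log(X\log N)\bigr)^2\right\}.
\]
So Lemma \ref{TRANSFER} applies with $\eta=\eta_j$. The corollary follows, since $60\eta_j\le60\sqrt{10\log\lambda/\log t}$ and $60\sqrt{10}<190$.
\end{proof}

\end{document}
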